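\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Sidon bases with almost equal summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set of positive integers is a Sidon set if no integer has two essentially
different representations as a sum of two of its elements. Pilatte proved that
some Sidon set is an asymptotic basis of order $3$, and Niu asked whether the
three summands can be taken almost equal. We show by the probabilistic method
that they can. For every $h\ge3$ and $\theta>(2-\sqrt2)h/(h-1)$ there is a Sidon
set such that every large integer $m$ is a sum of $h$ of its elements, each
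within $m^{\theta}$ of $m/h$. Lowering this threshold for any $h$ would improve
Ruzsa's exponent $\sqrt2-1$ for infinite Sidon sets.
\end{abstract}

\section{Introduction}

A set $S$ of integers is a \emph{Sidon set} if $a+b=c+d$ with $a,b,c,d\in S$
implies $\{a,b\}=\{c,d\}$. A set of positive integers is an \emph{asymptotic
basis of order $h$} if its $h$-fold sums include all but finitely many positive
integers. We write $S(x)=|S\cap[1,x]|$. Every Sidon set satisfies
$S(x)\ll x^{1/2}$. The largest exponent known to be attainable for all large $x$
is due to Ruzsa \cite{Ru}, who found a Sidon set with
$S(x)=x^{\sqrt2-1+o(1)}$. Cilleruelo \cite{Ci1} obtained the same exponent with
discrete logarithms.

Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} asked for a Sidon set that is an
asymptotic basis of order $3$. Order $7$ was reached by Deshouillers and Plagne
\cite{DP}, order $5$ by Kiss \cite{Ki}, and order $4$ by Kiss, Rozgonyi and
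S\'andor \cite{KRS}. Cilleruelo \cite{Ci2} showed that one of the four summands
of $m$ can be taken below $m^{\varepsilon}$, and Pilatte \cite{Pi} solved the
problem. Niu \cite{Ni} then showed that one of the three summands can be smaller
than $m$ by a fixed power of $m$. In \cite[Section 6]{Ni} Niu raised the opposite
problem, that of almost equal summands: are there a constant $\theta<1$ and a
Sidon set such that every large $m$ is a sum of three elements of size
$m/3+O(m^{\theta})$? We answer this question, for every order $h\ge3$.

\begin{theorem}\label{main}
Let $h\ge3$ and
\[
\theta>\frac{(2-\sqrt2)h}{h-1}.
\]
There exists a Sidon set $S$ of positive integers such that every sufficiently
large integer $m$ can be written as
\begin{equation}\label{ae}
m=s_1+\dots+s_h,\qquad s_i\in S,\qquad \Big|s_i-\frac mh\Big|\le m^{\theta},
\end{equation}
with distinct summands. More generally, if $x_1,\dots,x_h\ge m/\log m$ are any
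integers with sum $m$, then one may instead require $|s_i-x_i|\le m^{\theta}$ for
all $i$.
\end{theorem}

For $h=3$ the condition is $\theta>3-3/\sqrt2=0.8786\ldots$. The threshold is
exactly the one that Ruzsa's exponent permits, as the following simple converse
shows.

\begin{theorem}\label{converse}
Let $h\ge3$ and $0<\theta<1$. If $S$ is a set of positive integers for which
\eqref{ae} is solvable for every large $m$, then
$S(x)\gg x^{1-(h-1)\theta/h}$.
\end{theorem}

Thus Theorem \ref{main} for a single pair $(h,\theta)$ with
$\theta<(2-\sqrt2)h/(h-1)$ would give an infinite Sidon set with a larger exponent
than Ruzsa's. We do not determine the infimum of the admissible $\theta$.
Unconditionally, Theorem \ref{converse} shows that it is at least $h/(2h-2)$,
which is $3/4$ for $h=3$.

Taking $h$ large in Theorem \ref{main}, we also get, for every $\varepsilon>0$, a
Sidon set that meets $[x,x+x^{2-\sqrt2+\varepsilon}]$ for all large $x$. Up to
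the $\varepsilon$, this length is the average gap in Ruzsa's sequence.

The encoding by discrete logarithms that we use is Cilleruelo's version
\cite{Ci1} of Ruzsa's construction, in the polynomial setting of Pilatte
\cite{Pi}. The auxiliary digits and the use of a theorem of Sawin \cite{Sa} also
come from \cite{Pi}. Sawin's theorem does not control the position of the
individual summands, so we apply it only to very short labels. The summands are
put in place by random translations and a second moment estimate. We finish by
deleting the elements that lie in forbidden relations and showing that few
representations are lost. This scheme is used for Sidon bases in
\cite{Ki,KRS,Ci2} and for multiplicative Sidon bases in \cite{KS}.

Throughout, $f\ll g$ and $f=O(g)$ mean that $|f|\le Cg$ for a constant $C$, which
may depend on $h$, $\theta$ and the parameters chosen in terms of them. In
Section 3, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly
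in all other variables.

\section{Probabilistic and arithmetic tools}

Besides Markov's inequality and the Borel--Cantelli lemma we need two standard
inequalities.

\begin{lemma}[Paley--Zygmund]\label{PZ}
If $Z\ge0$ is a bounded random variable with $\EE(Z)>0$, then
$\PP(Z\ge\EE(Z)/2)\ge\EE(Z)^2/(4\EE(Z^2))$.
\end{lemma}

\begin{lemma}[Chernoff]\label{Ch}
Given $T$ independent events, each of probability at least $\rho$, the
probability that at most $\rho T/2$ of them occur is at most $\exp(-\rho T/8)$.
\end{lemma}

For a prime $q$, let $I(d)$ be the set of monic irreducible polynomials of degree
$d$ over $\mathbb{F}_q$. It is classical that $q^d/(2d)\le|I(d)|\le q^d/d$. A
nonzero polynomial of degree at most $n$ has at most $n/d$ divisors in $I(d)$,
which gives the next lemma.

\begin{lemma}\label{div}
If $F\ne0$ has degree at most $n$ and $g$ is uniformly distributed in $I(d)$,
then $\PP(g\mid F)\le2nq^{-d}$.
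\end{lemma}

The only deep result we use is the following consequence of the work of Sawin
\cite{Sa}. It is a special case of the equidistribution estimate for products of
three irreducible polynomials that is applied in \cite{Pi}.

\begin{lemma}[Sawin]\label{Sawin}
Let $q$ be a sufficiently large fixed prime. Let $g$ be a squarefree polynomial
over $\mathbb{F}_q$ with $2d\le\deg g\le2.7d$ and no divisor in $I(d)$, and let
$A$ be coprime to $g$. The number of three-element sets
$\{p_1,p_2,p_3\}\subset I(d)$ with $p_1p_2p_3\equiv A\pmod g$ is
\[
\frac{1+o(1)}{\varphi(g)}\binom{|I(d)|}{3}
\]
as $d\to\infty$, uniformly in $g$ and $A$. Here $\varphi(g)\le q^{\deg g}$ is the
number of invertible residue classes modulo $g$.
\end{lemma}

From now on $q$ is a fixed prime for which Lemma \ref{Sawin} holds.

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

At each scale we take a set with distinct differences, cut it into pieces, and
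translate some of the pieces at random. Each translation carries a label in its
lowest digits. The labels force the translations to cancel in an equation
$a+b=c+d$ between elements of nearby scales, while they leave the $h$-fold sums
unrestricted.

We may assume that $\theta<1$. Choose $c\in(0.4,\sqrt2-1)$ and $\kappa<\theta$
with $hc+(h-1)\kappa>h$. Choose an integer $r\ge3$ so large that
$\beta=\kappa^{-1/r}$ satisfies $\beta<1.01$ and $\beta\kappa<\theta$. Finally,
choose $\eta>0$ with
\begin{equation}\label{par}
\eta<c(1-1/\beta),\qquad h(c-\eta+\kappa-1)>\kappa .
\end{equation}
In particular $\eta<1/100$ and $c-\eta>1-\kappa$. Put $G_0=1$ and, for
$j,k\ge1$,
\[
d_j=\lfloor\beta^j\rfloor+j,\qquad n_j=q^{d_j}-1,\qquad
D_k=\sum_{j\le k}d_j,\qquad G_k=\prod_{j\le k}4hn_j .
\]
The $d_j$ are strictly increasing, $D_k\sim\beta^{k+1}/(\beta-1)$, and
$G_k=q^{D_k}\exp(O(k))$. Every integer in $[0,G_k)$ has a unique expansion
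$\sum_{j\le k}y_jG_{j-1}$ with digits $0\le y_j<4hn_j$.

The construction proceeds by \emph{levels} $k\ge k_0$, where $k_0$ is large. Let
$J(k)$ be the largest $J$ with $D_J\le k^3$, and put
\[
e_k=\lfloor cD_k\rfloor,\qquad a_k=\lfloor0.4k^3\rfloor .
\]
For large $k$ the sequences $e_k$ and $a_k$ are strictly increasing,
$J(k)=O(\log k)$, and
\begin{equation}\label{J}
0.98k^3\le D_{J(k)}\le k^3,\qquad d_{J(k)}<a_k,\qquad d_k<e_k .
\end{equation}
When the level $k$ is understood, we write
\[
J=J(k),\quad X=q^{D_k},\quad G=G_k,\quad Y=G_{k-r},\quad R=G_J,\quad
\sigma=\lfloor\eta D_k\rfloor,\quad M=q^{\sigma}.
\]
Then
\[
G=X^{1+o(1)},\qquad Y=X^{\kappa+o(1)},\qquad M=X^{\eta+o(1)},\qquad R=X^{o(1)}.
\]
Note also that $\exp(O(k^3))=X^{o(1)}$, whereas $\log X=\exp(O(k))$. Two monic
polynomials of degree $e_k$ lie in the same \emph{cell} if their difference has
degree less than $e_k-\sigma$. There are $M$ cells, each of size $q^{e_k}/M$.

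Given polynomials $g_j\in I(d_j)$, fix a generator $\omega_j$ of the
multiplicative group modulo $g_j$. For $f$ coprime to $g_j$, define
$\lambda_j(f)\in\{0,\dots,n_j-1\}$ by
$\omega_j^{\lambda_j(f)}\equiv f\pmod{g_j}$. For $f\in I(e_k)$ let
\[
b(f)=\sum_{J(k)<j\le k}\lambda_j(f)G_{j-1}.
\]
This is well defined by \eqref{J}. It is a multiple of $R$, and
$0\le b(f)<G/12$.

\begin{lemma}\label{base}
One can choose the $g_j$, an integer $k_0$, and sets $B_k\subset I(e_k)$ for
$k\ge k_0$, such that the following hold.
\begin{itemize}
\item[(i)] $|B_k|\ge q^{e_k}/(4e_k)$.
\item[(ii)] Let $\max(k_0,0.99k)\le l\le k$, let $f_1,f_2\in B_k$ be distinct,
and let $f_3,f_4\in B_l$. If $b(f_1)-b(f_2)=b(f_3)-b(f_4)$, then $l=k$,
$f_1=f_3$ and $f_2=f_4$.
\item[(iii)] Let $\mathcal{E}_k$ be the number of
$(f_1,\dots,f_h,f_1',\dots,f_h')\in B_k^{2h}$ such that $f_i$ and $f_i'$ lie in
the same cell for all $i$, $|b(f_i)-b(f_i')|\le Y/2$ for $i<h$, and
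$\sum_ib(f_i)=\sum_ib(f_i')$. Then
\[
\mathcal{E}_k\le\exp(O(k^2))\left(\frac{|B_k|^2Y}{MG}\right)^h\frac RY .
\]
\end{itemize}
\end{lemma}

Fix these objects. We remain free to increase $k_0$. The \emph{labels} of level
$k$ are the polynomials $p\in I(a_k)$, and their number is $N=X^{o(1)}$. For each
label $p$ of level $k$ we choose, uniformly and independently,
\begin{itemize}
\item a cell $C_p$,
\item auxiliary digits $u_{p,1},\dots,u_{p,J}\in\{0,\dots,2h-1\}$,
\item an integer $v_p$ with $|v_p|\le2G/R$.
\end{itemize}
There are $V=4G/R+1$ choices for $v_p$. We denote all the choices made for $p$ by
$\xi_p$, and define the translation
\[
t_p=\sum_{j\le J}\big(\lambda_j(p)+n_ju_{p,j}\big)G_{j-1}+Rv_p .
\]
A \emph{point} of level $k$ is a pair $\alpha=(p,f)$, where $p$ is a label of
level $k$ and $f\in B_k\cap C_p$. Its \emph{value} is $\nu(\alpha)=b(f)+t_p$, so
that $|\nu(\alpha)|\le3G_k$. A \emph{relation} is a quadruple of points, of any
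levels, with
\[
\nu(\alpha_1)+\nu(\alpha_2)=\nu(\alpha_3)+\nu(\alpha_4),\qquad
\{\alpha_1,\alpha_2\}\cap\{\alpha_3,\alpha_4\}=\emptyset .
\]
We allow $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$. Hence, if a set of points
contains no relation, then their values are distinct and form a Sidon set.

While working at level $k$, we call a point \emph{small} if its level is less
than $0.99k$. The labels exclude all relations without a small point.

\begin{lemma}\label{labels}
Suppose that within each level the cells $C_p$ are distinct. Then every relation
whose highest level is $k$ contains a point of level less than $0.99k$.
\end{lemma}

A point of level $k$ is \emph{bad} if it occurs in a relation among points of
level at most $k$ that contains a small point. The bad points will be deleted.

A \emph{target} of level $k$ is an integer vector $x=(x_1,\dots,x_h)$ with
$G_{k-2}\le x_i\le G_k$ for all $i$. A \emph{representation} of $x$ is an ordered
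$h$-tuple of points of level $k$, with distinct labels, whose values
$s_1,\dots,s_h$ satisfy
\begin{equation}\label{rep}
\sum_{i=1}^hs_i=\sum_{i=1}^hx_i,\qquad
x_i-\frac Y4\le s_i<x_i+\frac Y4\quad(i<h).
\end{equation}
Since $Y\le G_{k-3}=o(G_{k-2})$, these conditions imply
\begin{equation}\label{size}
|s_i-x_i|\le\frac{hY}4,\qquad \frac{G_{k-2}}2\le s_i\le\frac{3G}2
\qquad(1\le i\le h).
\end{equation}
For an $h$-tuple $\tau=(p_1,\dots,p_h)$ of distinct labels, let $Z_\tau$ be the
number of representations of $x$ with labels $p_1,\dots,p_h$. Let $Z_\tau^*$ be
the number of those that contain a bad point. Put
\[
\mu=\left(\frac{|B_k|}{MV}\right)^h\left(\frac Y{2R}\right)^{h-1},\qquad
T=\lfloor q^{k^3/10}\rfloor .
\]

\begin{lemma}\label{many}
For every target $x$ of level $k$ there is a deterministic family
$\mathcal{T}(x)$ of $T$ pairwise disjoint $h$-tuples of distinct labels of level
$k$ such that
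\[
\PP(Z_\tau\ge\mu/2)\ge\exp(-O(k^2))\qquad(\tau\in\mathcal{T}(x)).
\]
\end{lemma}

\begin{lemma}\label{few}
There is a constant $K$ with the following property. Fix arbitrarily the choices
at the levels below $k$, and let $x$ be a target of level $k$. The probability
that $Z_\tau^*\ge\mu/2$ for more than $K$ tuples $\tau\in\mathcal{T}(x)$ is at
most $X^{-2h}$.
\end{lemma}

We now deduce Theorem \ref{main}. Suppose that the choices at the levels below
$k$ have been fixed, and let $x$ be a target of level $k$. The variables $Z_\tau$
with $\tau\in\mathcal{T}(x)$ are independent. With $\rho=\exp(-O(k^2))$ as in
Lemma \ref{many}, we have
\[
\rho T\ge q^{k^3/20}\ge\max(2K,\,16h\log X).
\]
By Lemma \ref{Ch}, more than $K$ of the tuples satisfy $Z_\tau\ge\mu/2$, except
with probability at most $X^{-2h}$. Together with Lemma \ref{few}, this shows that
$Z_\tau>Z_\tau^*$ for some $\tau$, except with probability at most $2X^{-2h}$.
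There are at most $G^h=X^{h+o(1)}$ targets. Moreover, two of the cells $C_p$
coincide with probability at most $N^2/M=o(1)$. We can therefore fix the choices
at level $k$ so that the cells are distinct and every target has a representation
without bad points. We do this for $k=k_0,k_0+1,\dots$ in turn.

Let $S$ be the set of positive values of the points that are not bad. By Lemma
\ref{labels}, a point of highest level in any relation is bad. So the remaining
points have distinct values, and $S$ is a Sidon set.

Let $m$ be large and let $x_1,\dots,x_h\ge m/\log m$ be integers with sum $m$.
Choose $k$ with $G_{k-1}<m\le G_k$. Since $G_{k-2}\le m^{1/\beta+o(1)}$, the
vector $x$ is a target of level $k$. By \eqref{rep} and \eqref{size} there are
distinct $s_1,\dots,s_h\in S$ with sum $m$ and
\[
|s_i-x_i|\le hY/4\le m^{\beta\kappa+o(1)}\le m^{\theta}-1 .
\]
Taking $|x_i-m/h|<1$ gives \eqref{ae}. It remains to prove the four lemmas.

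\subsection{Proof of Lemma \ref{base}}

Choose the $g_j\in I(d_j)$ uniformly and independently. They are pairwise
coprime, since their degrees differ.

We first prove (i) and (ii), by the deletion argument of \cite{Ru,Ci1}. A
\emph{collision} of level $k$ is a quadruple
$(f_1,f_2,f_3,f_4)\in I(e_k)^2\times I(e_l)^2$, where $0.99k\le l<k$ and
$f_1\ne f_2$, such that
\begin{equation}\label{coll}
g_j\mid f_1f_4-f_2f_3\quad(J<j\le l),\qquad g_j\mid f_1-f_2\quad(l<j\le k).
\end{equation}
As $f_1\notin\{f_2,f_3\}$, the polynomial $f_1f_4-f_2f_3$ is nonzero. Comparing
degrees in \eqref{coll}, we get $D_l-D_J\le c(D_k+D_l)$. So collisions exist only
if
\[
D_l\le\left(\frac c{1-c}+o(1)\right)D_k .
\]
By Lemma \ref{div}, a given quadruple satisfies \eqref{coll} with probability at
most $(2D_k)^kq^{D_J-D_k}=X^{-1+o(1)}$. The expected number of collisions of
level $k$ is therefore at most
\[
X^{2c+2c^2/(1-c)-1+o(1)}=X^{2c/(1-c)-1+o(1)}.
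\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely the number of
collisions is at most $k^2$ times this bound for all large $k$. The inequality
$c<\sqrt2-1$ gives $2c/(1-c)-1<c$. Let $B_k$ consist of those $f\in I(e_k)$ that
are not the first entry of a collision of level $k$. Then (i) holds almost surely
for all large $k$.

In the situation of (ii) we have $b(f_1)+b(f_4)=b(f_2)+b(f_3)$. There are no
carries in these sums, and $J(l)\le J$, so comparing digits gives \eqref{coll}.
The case $l<k$ is excluded because $f_1\in B_k$. If $l=k$, then
$D_k-D_J>2e_k$ forces $f_1f_4=f_2f_3$. Since $f_1\ne f_2$, it follows that
$f_1=f_3$ and $f_2=f_4$.

Now consider a tuple counted in (iii). The digits with $j\le k-r$ contribute less
than $Y/12$ to $b(f)$. Hence, for $i<h$, the numbers $b(f_i)$ and $b(f_i')$ have
the same digits for $j>k-r$. There are no carries in the equation
$\sum_ib(f_i)=\sum_ib(f_i')$, so the same is true for $i=h$. We obtain
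\begin{align}
g_j&\mid f_i-f_i' &&(k-r<j\le k,\ 1\le i\le h),\label{top}\\
g_j&\mid f_1\cdots f_h-f_1'\cdots f_h' &&(J<j\le k-r).\label{low}
\end{align}
We estimate the expected number of tuples in $I(e_k)^{2h}$ that satisfy
\eqref{top}, \eqref{low} and the condition on cells.

Condition on the $g_j$ with $j>k-r$, and put $\Delta=D_k-D_{k-r}$. By \eqref{par}
we have $e_k-\sigma\ge\Delta$. So at most $q^{h(2e_k-\sigma-\Delta)}$ tuples
satisfy \eqref{top} and the condition on cells. At most $h!\,q^{he_k}$ tuples have
$f_1\cdots f_h=f_1'\cdots f_h'$. Applying Lemma \ref{div} to the others, we see
that the expected number is at most
\[
h!\,q^{he_k}+(2hD_k)^k\,q^{h(2e_k-\sigma-\Delta)}\,q^{D_J-D_{k-r}} .
\]
The ratio of the second term to the first is
$X^{h(c-\eta+\kappa-1)-\kappa+o(1)}$, which tends to infinity by \eqref{par}. As
before, almost surely $\mathcal{E}_k$ is at most $2k^2$ times the second term for
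all large $k$. Up to factors $\exp(O(k))$, the numbers $q^{e_k}$, $q^{-\Delta}$
and $q^{D_J-D_{k-r}}$ are equal to $|B_k|$, $Y/G$ and $R/Y$, respectively. Since
$(2hD_k)^k=\exp(O(k^2))$, this proves (iii). \qed

\subsection{Proof of Lemma \ref{labels}}

Suppose that the points $\alpha_i=(p_i,f_i)$ form a relation with highest level
$k$ and lowest level $l\ge0.99k$. Put $J'=J(l)$. Since $J(\cdot)$ is
nondecreasing,
\[
\nu(\alpha_i)\equiv\sum_{j\le J'}\big(\lambda_j(p_i)+n_ju_{p_i,j}\big)G_{j-1}
\pmod{G_{J'}} .
\]
The $j$th digit on the right is less than $2hn_j$, so adding two such numbers
produces no carries. Comparing the $j$th digits and reducing modulo $n_j$, we find
that $p_1p_2\equiv p_3p_4\pmod{g_j}$ for all $j\le J'$. By \eqref{J},
\[
D_{J'}\ge0.98(0.99k)^3>2a_k,
\]
and hence $p_1p_2=p_3p_4$.

After renumbering, we may assume that $\alpha_1$ has level $k$, that $p_1=p_3$ and
that $p_2=p_4$. A label determines its level. The translations cancel, and we get
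\[
b(f_1)-b(f_3)=b(f_4)-b(f_2).
\]
Here $f_1\ne f_3$, because $\alpha_1\ne\alpha_3$. By Lemma \ref{base}(ii), the
point $\alpha_4$ has level $k$ and $f_1=f_4$. Thus $C_{p_1}=C_{p_4}$, and so
$p_1=p_4$. This gives $\alpha_1=\alpha_4$, a contradiction. \qed

\subsection{Proof of Lemma \ref{many}}\label{secmany}

Let $m=x_1+\dots+x_h$. The interval $[hn_j,5hn_j)$ is a complete residue system
modulo $4hn_j$. So we can choose integers $y_j\in[hn_j,5hn_j)$ for
$j=1,\dots,J$ in turn, such that
\[
\sum_{j\le J}y_jG_{j-1}\equiv m\pmod R .
\]
Let $g=g_1\cdots g_J$, and let $A$ satisfy $A\equiv\omega_j^{y_j}\pmod{g_j}$ for
all $j\le J$.

By \eqref{J}, Lemma \ref{Sawin} applies with $d=a_k$. It shows that every
invertible class modulo $g$ is the product of at least $q^{k^3/6}$ different
three-element sets of labels. These sets are pairwise disjoint. Indeed, if two of
them share a label, then the products of the remaining pairs are congruent modulo
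$g$, and hence equal, because $2a_k<\deg g$.

We now choose greedily $T$ disjoint $h$-tuples of distinct labels with product
$A$ modulo $g$. At each step we take any $h-3$ unused labels and complete them by
a three-element set with the required product. Fewer than $hT$ labels have to be
avoided, and $hT<q^{k^3/6}$, so this is always possible. Let $\mathcal{T}(x)$ be
the resulting family.

Let $\tau=(p_1,\dots,p_h)\in\mathcal{T}(x)$. For each $j\le J$ the number
\[
w_j=\frac1{n_j}\Big(y_j-\sum_{i=1}^h\lambda_j(p_i)\Big)
\]
is an integer with $0\le w_j\le5h-1\le h(2h-1)$. Therefore, with probability at
least $(2h)^{-hJ}$, we have $\sum_iu_{p_i,j}=w_j$ for all $j\le J$. In that case
\begin{equation}\label{match}
t_{p_1}+\dots+t_{p_h}\equiv m\pmod R .
\end{equation}

Condition on auxiliary digits for which \eqref{match} holds. They determine each
$t_{p_i}$ modulo $R$. Let $W$ be the set of integer vectors $s$ that satisfy
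\eqref{rep} and $s_i\equiv t_{p_i}\pmod R$ for all $i$. As $2R$ divides $Y$, each
of $s_1,\dots,s_{h-1}$ ranges freely over $Y/(2R)$ values, and these determine
$s_h$. Thus $|W|=(Y/(2R))^{h-1}$.

For $f=(f_1,\dots,f_h)\in B_k^h$ and $s\in W$, let $E(f,s)$ be the event that
\[
f_i\in C_{p_i}\quad\text{and}\quad b(f_i)+t_{p_i}=s_i\qquad(1\le i\le h).
\]
This event prescribes each $C_{p_i}$ and each $v_{p_i}$. By \eqref{size}, the
prescribed $v_{p_i}$ lies in the allowed range. Hence
$\PP(E(f,s))=(MV)^{-h}$. Since $Z_\tau$ counts the events $E(f,s)$ that occur, we
have $\EE(Z_\tau)=\mu$.

If $E(f,s)$ and $E(f',s')$ both occur, then $f_i$ and $f_i'$ lie in the same cell
and $s_i'-s_i=b(f_i')-b(f_i)$ for all $i$. So $s'$ is determined by $f$, $f'$ and
$s$, and by \eqref{rep} the pair $(f,f')$ is counted by $\mathcal{E}_k$. It
follows that
\[
\EE(Z_\tau^2)\le\frac{\mathcal{E}_k|W|}{(MV)^h}.
\]
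By Lemma \ref{PZ} and Lemma \ref{base}(iii), the conditional probability that
$Z_\tau\ge\mu/2$ is at least
\[
\frac{|B_k|^{2h}|W|}{4(MV)^h\mathcal{E}_k}
\ge\exp(-O(k^2))\left(\frac G{RV}\right)^h\ge\exp(-O(k^2)).
\]
Multiplying by $(2h)^{-hJ}$ completes the proof. \qed

\subsection{Proof of Lemma \ref{few}}

Let $\tau\in\mathcal{T}(x)$, and let $U$ be a set of at most two labels of level
$k$ outside $\tau$. Consider the relations among points of level at most $k$ that
contain a small point and whose points of level $k$ all have labels in $\tau$ or
$U$. Let $Z(\tau,U)$ be the number of representations counted by $Z_\tau$ that
have a point in such a relation. With the lower levels fixed, $Z(\tau,U)$ depends
only on the $\xi_p$ with $p$ in $\tau$ or $U$.

\begin{proposition}\label{spoil}
For every fixed choice of the $\xi_p$ with $p\in U$, the expectation of
$Z(\tau,U)$ is at most $\mu X^{-\eta/2}$.
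\end{proposition}

We first derive the lemma, by passing to disjoint tuples in the manner of
Erd\H{o}s and Tetali \cite{ET}. A relation with a small point has at most three
points of level $k$. Hence $Z_\tau^*\le\sum_UZ(\tau,U)$, and the sum has at most
$N^2$ terms. If $Z_\tau^*\ge\mu/2$, there is therefore a set $U_\tau$ with
\begin{equation}\label{witness}
Z(\tau,U_\tau)\ge\frac{\mu}{2N^2}.
\end{equation}
For given $\tau$ and $U_\tau$, and any fixed choices outside $\tau$, Proposition
\ref{spoil} and Markov's inequality bound the probability of \eqref{witness} by
$2N^2X^{-\eta/2}\le X^{-\eta/3}$.

Put $z=\lceil9h/\eta\rceil$ and $K=5z$, and suppose that more than $K$ tuples
satisfy $Z_\tau^*\ge\mu/2$. Join two of them, $\tau$ and $\tau'$, if $U_\tau$
meets $\tau'$ or $U_{\tau'}$ meets $\tau$. The tuples are disjoint, so any $n$
vertices of this graph span at most $2n$ edges. Every nonempty subgraph thus has a
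vertex of degree at most $4$, and the graph is $5$-colourable. So there are
tuples $\tau_1,\dots,\tau_z$ that satisfy \eqref{witness} and for which no
$U_{\tau_i}$ meets any $\tau_j$.

There are at most $(TN^2)^z=X^{o(1)}$ possible systems
$(\tau_i,U_{\tau_i})_{i\le z}$ with this disjointness property. Fix one, and
condition on all $\xi_p$ with $p$ outside $\tau_1,\dots,\tau_z$. The $z$ events
\eqref{witness} are then independent. The probability in the lemma is therefore at
most
\[
X^{-z\eta/3+o(1)}\le X^{-2h}.
\]
This proves Lemma \ref{few}, given the proposition.

\subsubsection{Proof of Proposition \ref{spoil}}

Write $\tau=(p_1,\dots,p_h)$ and condition on the auxiliary digits of these
labels. We may assume \eqref{match}, since otherwise $Z_\tau=0$. Let $m$, $W$ and
$E(f,s)$ be as in Section \ref{secmany}.

Let $\Phi$ be the set of all points of level below $k$, together with the points
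whose label is in $U$. These points and their values are fixed. Level $l$ has at
most $q^{a_l+e_l}$ points, and a label of level $k$ carries at most $q^{e_k}/M$
points. So there are at most $X^{o(1)}$ small points, and by \eqref{par}
\begin{equation}\label{Phi}
|\Phi|\le X^{c/\beta+o(1)}+2q^{e_k}/M\le X^{c-\eta+o(1)} .
\end{equation}

For $f\in B_k^h$, let $\Psi(f)$ be the set of pairs $(p_i,f')$, where
$1\le i\le h$ and $f'\in B_k$ lies in the cell of $f_i$. On the event $E(f,s)$
these are exactly the points with labels in $\tau$, and their values are
\[
\nu_s(p_i,f')=s_i+b(f')-b(f_i).
\]
Put $\nu_s=\nu$ on $\Phi$, and define $\nu_x$ in the same way with $x$ in place of
$s$. By \eqref{size}, $|\nu_s-\nu_x|\le hY/4$ for all $s\in W$.

Call $(f,s)\in B_k^h\times W$ \emph{spoiled} if $\Phi\cup\Psi(f)$, with the values
$\nu_s$, contains a relation that involves a small point and one of the points
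$(p_i,f_i)$. Every event $E(f,s)$ has probability $(MV)^{-h}$. Hence the
expectation of $Z(\tau,U)$ is $\mu$ times the proportion of spoiled pairs.

Write such a relation as $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ with $\alpha_4$
small. For fixed $f$ and a fixed quadruple, it is a linear equation
\begin{equation}\label{lin}
\varepsilon_1s_1+\dots+\varepsilon_hs_h=\text{constant}.
\end{equation}
Here $\varepsilon_i$ is the number of indices $j\in\{1,2\}$ for which $\alpha_j$
has label $p_i$, decreased by $1$ if $\alpha_3$ has label $p_i$.

\medskip\noindent
\textbf{Case 1.} Some $\varepsilon_i$ is nonzero. Then the $\varepsilon_i$ are not
all equal. Indeed, at most three of them are nonzero, and if three are, then they
are $1,1,-1$ in some order. After the substitution $s_h=m-s_1-\dots-s_{h-1}$, some
variable in \eqref{lin} still has a nonzero coefficient. So \eqref{lin} holds for
at most a proportion $2R/Y$ of the vectors $s\in W$.

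For fixed $f$, we count the quadruples that form such a relation for at least one
$s\in W$. One entry is a point $(p_i,f_i)$, whose value is at least $G_{k-2}/2$ by
\eqref{size}. Another entry is the small point $\alpha_4$. Every point of level at
most $k-3$ has absolute value at most $3G_{k-3}=o(G_{k-2})$. So one of the two
remaining entries, say $\alpha$, has level $l\in\{k-2,k-1,k\}$. The three entries
other than $\alpha$ can be chosen in at most $X^{c+o(1)}$ ways. They confine
$\nu_x(\alpha)$ to an interval of length $O(Y)$.

Write $\alpha=(p,f')$. There are at most $X^{o(1)}$ choices for $p$. Once $p$ is
chosen, $b(f')$ lies in a given interval of length $O(Y)$. This leaves $O(1)$
possibilities for the string of digits $\lambda_j(f')$ with $k-r<j\le l$. Each
string determines $f'$ modulo a polynomial of degree $D_l-D_{k-r}$. This degree is
at most $e_l$, because $1-c<\kappa$. Hence the number of choices for $f'$ is
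\[
O\big(q^{e_l-D_l+D_{k-r}}\big)\le X^{\kappa-(1-c)/\beta^2+o(1)} .
\]
The proportion of pairs spoiled in Case 1 is therefore at most
\[
X^{c+\kappa-(1-c)/\beta^2+o(1)}\cdot\frac{2R}Y
=X^{c-(1-c)/\beta^2+o(1)}\le X^{-1/10},
\]
since $c<0.415$ and $\beta<1.01$.

\medskip\noindent
\textbf{Case 2.} All $\varepsilon_i$ are zero. Let $(p_i,f_i)$ occur in the
relation. Then $\alpha_3$ and exactly one of $\alpha_1,\alpha_2$, say $\alpha_1$,
have label $p_i$, and $\alpha_2\in\Phi$. Write $\alpha_1=(p_i,f')$ and
$\alpha_3=(p_i,f'')$. We have $f'\ne f''$, $f_i\in\{f',f''\}$ and
\[
b(f')-b(f'')=\nu(\alpha_4)-\nu(\alpha_2).
\]
By Lemma \ref{base}(ii), the pair $(\alpha_2,\alpha_4)$ determines
$(f',f'')\in B_k^2$. By \eqref{Phi}, the polynomial $f_i$ thus belongs to a set of
size at most $X^{c-\eta+o(1)}$ that does not depend on $(f,s)$. Since
$|B_k|=X^{c+o(1)}$, the proportion of pairs spoiled in Case 2 is at most
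$X^{-\eta+o(1)}$.

\medskip
The two proportions add up to at most $X^{-\eta/2}$. This proves Proposition
\ref{spoil} and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{converse}}

Let $y$ be a large integer. The interval $[hy,hy+y^{\theta}]$ contains at least
$y^{\theta}$ integers. By \eqref{ae}, each of them is a sum of $h$ elements of $S$
lying in
\[
L_y=[y-3hy^{\theta},\,y+3hy^{\theta}].
\]
Hence $|S\cap L_y|\ge y^{\theta/h}$. For large $x$ there are $\gg x^{1-\theta}$
integers $y\in[x/4,x/2]$ for which the intervals $L_y$ are pairwise disjoint and
contained in $[1,x]$. Summing over them gives
$S(x)\gg x^{1-\theta+\theta/h}$, as required. \qed

\end{document}
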